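\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sV}{\mathsf V}
\newcommand{\se}{\mathsf e}
\newcommand{\hs}{\hat{\mathsf s}}
\DeclareMathOperator{\CAP}{Cap}
\DeclareMathOperator{\Ver}{Vertex}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
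\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Poles of the capped vertex function]{The poles of the $K$-theoretic capped vertex function for Nakajima quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The capped vertex function with descendents of a Nakajima quiver variety is known to be rational in the K\"ahler variables. We determine its poles, for every quiver and every generic stability condition. For each descendent we give an explicit denominator, a product of binomials indexed by multiples of roots. This denominator is optimal: each factor occurs, with the predicted multiplicity, for some descendent of the least degree that allows it. All poles are simple except those attached to isotropic roots. As an application we prove the sharp form of large framing vanishing conjectured by Smirnov.
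\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

Counts of quasimaps to a Nakajima quiver variety in equivariant $K$-theory can carry relative insertions or descendents, and the capped vertex function is the dictionary between the two \cite{O15,AO17}. It is defined as a power series in the K\"ahler variables $z$. Okounkov showed that the series reduces to its constant term when the framing is large compared with the descendent \cite[Theorem 7.5.23]{O15}.

Smirnov \cite{S16} deduced from this that the series is rational for instanton moduli spaces, and Zhu \cite{Z24} extended the argument to all quivers and all generic stability conditions. Capped vertices for varying stability conditions also appear in the recent preprint \cite{W26}. Closed formulas are known for zero-dimensional varieties of type $A$ \cite{DS20} and, with special descendents, for Hilbert schemes \cite{AS24,AD24}. The proofs in \cite{S16,Z24} enlarge the framing and invert a fusion operator, and they do not decide which of the resulting denominators are really present. For the Hilbert scheme this is the $K$-theoretic form of the question about poles of descendent series of stable pairs, see \cite{PP13}.

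In this paper we answer the question for all Nakajima quiver varieties. We find every pole, its order, and the least degree of a descendent that produces it. The proof uses neither the rationality theorem nor large framing vanishing.

\subsection{The capped vertex with descendents}
Let $Q=(I,E)$ be a finite quiver, possibly with loops, with Cartan form
\[
(\alpha,\beta)=2\sum_{i\in I}\alpha_i\beta_i-\sum_{i\to j}(\alpha_i\beta_j+\alpha_j\beta_i).
\]
Let $X=M_\theta(\bv,\bw)$ be a non-empty quiver variety, where $\theta\cdot\alpha\neq0$ for all positive roots $\alpha\le\bv$. The torus $T$ scales the edges, the framing lines and the symplectic form. Fix a polarisation $TX=T^{1/2}+q^{-1}(T^{1/2})^\vee$ by tautological classes. Let $\C^*_p$ act on $\mathbb P^1$ with fixed points $p_1,p_2$ and with tangent weight $p$ at $p_1$. As in \cite{O15,Z24}, put
\[
\hat\cO_{vir}=\cO_{vir}\otimes\Big(\cK_{vir}\,\frac{\det\cT^{1/2}|_{p_2}}{\det\cT^{1/2}|_{p_1}}\Big)^{1/2},
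\qquad \cK_{vir}=\det H^\bullet(\cT)^{-1},
\]
where $\cT,\cT^{1/2}$ are the classes induced by $TX,T^{1/2}$ on the domain curve. A descendent $\tau$ is a symmetric Laurent polynomial over $K_T(pt)$ in variables $x_{i,a}$, $1\le a\le v_i$. Using quasimaps relative to $p_2$, its capped vertex is
\[
\CAP^{(\tau)}(z)=\sum_{\mathbf d}z^{\mathbf d}\,\hat{\mathrm{ev}}_{p_2,*}\big(\hat\cO^{\mathbf d}_{vir}\otimes\tau(\cV|_{p_1})\big)=\tau(\cV)\cK_X^{1/2}+O(z).
\]

Let $\alpha$ be an indivisible positive root of $Q$, let $k\ge1$ with $k\alpha\le\bv$, and let $\beta=\pm k\alpha$. Write $\deg_\beta$ for the top degree in $\xi$ after multiplying, for each $i$, exactly $k\alpha_i$ of the variables $x_{i,a}$ by $\xi^{\pm1}$. Put $\kappa=-q^{1/2}$ and
\[
c(\beta)=k\alpha\cdot\bw-(k\alpha,\bv-k\alpha),\qquad
N_\tau(\beta)=\deg_\beta\frac{\tau}{(\det T^{1/2})^{1/2}}-\frac{c(\beta)}2\in\Z .
\]

\begin{defn}\label{admissible}
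For $n\in\Z$, the pair $(\beta,n)$ is \textbf{admissible} if
\begin{enumerate}
\item[(a)] $M_\theta(\bv-k\alpha,\bw)\neq\emptyset$;
\item[(b)] $n\ge0$ when $\theta\cdot\beta>0$, and $n\ge1$ when $\theta\cdot\beta<0$;
\item[(c)] $k$ divides $n$ when $\alpha$ is real.
\end{enumerate}
We set
\[
b_{\beta,n}=\begin{cases}1-\kappa^{c(\beta)/k}p^{n/k}z^{\beta/k}&\alpha\text{ real},\\ 1-\kappa^{c(\beta)}p^{n}z^{\beta}&\alpha\text{ imaginary},\end{cases}
\qquad
D_\tau(z)=\prod_{\substack{(\beta,n)\text{ admissible}\\ n\le N_\tau(\beta)}}b_{\beta,n}.
\]
\end{defn}

\begin{thm}\label{main}
(See Section \ref{section-6}.)
\begin{enumerate}
\item For every descendent $\tau$, the product $D_\tau(z)\CAP^{(\tau)}(z)$ is a Laurent polynomial in $z$. Its Newton polytope is contained in that of $D_\tau$, and its coefficients come from non-localised $K$-theory.
\item For every admissible pair $(\beta,n)$ there is a descendent $\tau$ with $N_\tau(\beta)=n$ such that, along every component of $\{b_{\beta,n}=0\}$, the order of the pole of $\CAP^{(\tau)}$ equals the order of vanishing of $D_\tau$.
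\end{enumerate}
\end{thm}

Part (1) reduces the computation of a capped vertex to an explicit finite set of its coefficients. Together the two parts give the polar divisor of the whole theory.

\begin{cor}\label{polar}
An irreducible hypersurface in the K\"ahler torus is a pole of some $\CAP^{(\tau)}$ if and only if it is a component of $\{b_{\beta,n}=0\}$ for an admissible pair. If $(\alpha,\alpha)\neq0$, the pole is always simple. If $(\alpha,\alpha)=0$ and $k$ is taken minimal for this component, the largest order of the pole is
\[
\max\{j:\ M_\theta(\bv-jk\alpha,\bw)\neq\emptyset\}.
\]
\end{cor}

For an individual $\tau$ some factors of $D_\tau$ may cancel; Section \ref{applications} contains an example. If $D_\tau=1$, the capped vertex is classical. For the instanton moduli space $M(v,r)$, with $\theta>0$ and the polarisation containing $\Hom(W,V)$, this criterion is exact on Schur functions, as predicted in \cite[Conjecture 1]{S16}.

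\begin{prop}\label{smirnov}
(See Section \ref{applications}.) Let $\lambda$ be a partition with at most $v$ parts. The capped vertex of $M(v,r)$ with descendent $s_\lambda$ equals $s_\lambda(\cV)\cK^{1/2}$ if and only if $\lambda_1<r$.
\end{prop}

\subsection{Strategy of the proof}
Following Aganagic and Okounkov \cite{AO17}, we allow as descendents all coherent sheaves on the zero fibre of the moment map. These form a piece of a shuffle algebra, on which the vertex function is a twisted trace. Related statements in the language of Coulomb branches are in \cite{Zh21,DKK26}. The capped vertex is the trace that is classical on one finite-dimensional subspace, a window. Poles appear when a descendent is moved into this window.

The reduction to a window is a $K$-theoretic version of arguments of \v Spenko--Van den Bergh \cite{SV17}, Halpern-Leistner--Sam \cite{HS20} and P\u adurariu--Toda \cite{PT23}. The unframed windows are the slope subalgebras of Negu\c t \cite{Ne23b}. The reduction restricts the poles to roots, and an expansion of the bare vertex in $p$ gives the bound $n\le N_\tau(\beta)$.

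The main work is to show that nothing cancels. We construct a primitive element in every slope for every imaginary root; for isotropic roots we adapt Negu\c t's construction for the Jordan quiver \cite{Ne14,Ne15}. Twisted commutators with these elements produce the poles. Finally we replace the resulting sheaves by ordinary descendents of the same degree.

\subsection{Outline of the paper}
Section 2 introduces quiver varieties and the shuffle algebra. Section 3 proves the trace property and the expansion of the vertex function. Section 4 treats windows and primitive elements, and Section 5 identifies the capped vertex among traces. Section 6 proves the results stated above.

\section{\textbf{Quiver varieties and shuffle algebras}}

\subsection{Definition}
Add to $Q$ a vertex $\infty$ joined to each $i$ by $w_i$ edges, and extend the Cartan form to the new quiver $\tilde Q$. A dimension vector $\gamma$ is \emph{unframed} if $\gamma_\infty=0$ and \emph{framed} if $\gamma_\infty=1$. Let $|\gamma|$ be the sum of its entries. Let $R_\gamma$ be the representation space of the double of $\tilde Q$, let $G_\gamma=\prod GL(\gamma_i)$, and let $Z_\gamma$ be the zero fibre of the moment map $\mu:R_\gamma\to q^{-1}\fg_\gamma$.

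If $\eta\cdot\gamma=0$, a representation is $\eta$-semistable when all its subrepresentations have $\eta\cdot\dim\ge0$. We call $\eta$ \emph{generic} for $\gamma$ if $\eta\cdot\gamma'\ne0$ for all $0<\gamma'<\gamma$ not proportional to $\gamma$. Put $\bu=(\bv,1)$. Extend $\theta$ by $\theta\cdot\bu=0$ and move it inside its chamber so that it is generic for $\bu$. Then $X=Z_\bu^{ss}/G_\bv$. We set $z^{\bu}=1$ and identify $-k\alpha$ with $\bu-k\alpha$. For $0<\gamma<\bu$ write
\[
c(\gamma)=-(\gamma,\bu-\gamma),\qquad Y_{\gamma,n}=\kappa^{c(\gamma)}p^nz^\gamma .
\]

By \cite[Theorem 1.2]{CB01} and \cite[Theorem 1.3]{BS21}, the dimension vector of a stable point of $Z_\gamma$ is a root, and a stable point exists if $\gamma$ is an indivisible root and $\eta$ is generic. Hence, for generic $\eta$,
\begin{equation}\label{nonempty}
Z_\gamma^{ss}\neq\emptyset\iff\gamma\text{ is a multiple of an indivisible root}.
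\end{equation}
In particular $\bu$ is a root, and condition (a) says that $\bu-k\alpha$ is a root.

\begin{lem}\label{strings}
Let $\alpha$ be a positive root of $Q$, and let $\bu-k\alpha$ be a root, with $k\geq1$. If $\alpha$ is imaginary, then $(\alpha,\bu-k\alpha)<0$. If $\alpha$ is real and $k$ is maximal, then $(\alpha,\bu-k\alpha)\le-k$.
\end{lem}
\begin{proof}
In the imaginary case use the Weyl group of $Q$ to arrange $(\alpha,e_i)\le0$ for all vertices $i$. Framed roots stay positive. The support of $\bu$ is connected and contains $\infty$, so it contains a vertex $i$ outside the support of $\alpha$ and adjacent to it. This vertex is in the support of $\bu-k\alpha$, and $(\alpha,e_i)<0$.

In the real case $\bu-(\alpha,\bu)\alpha$ is a root, so $(\alpha,\bu)\le k$.
\end{proof}

\subsection{Equivariant $K$-theory and the shuffle product}
Let $\F$ be the field generated over $\C$ by the square roots of the characters of $T$. From now on $K$ denotes the $T$-equivariant $K$-theory of coherent sheaves, tensored with $\F$.

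Put $\hs(w)=w^{1/2}-w^{-1/2}$, and extend $\hs$ multiplicatively to virtual characters. Divide the variables of $G_\gamma$ into sets $A,B$ of dimension vectors $\gamma_A,\gamma_B$. Let $R_{AB}$ and $\fg_{AB}$ be the sums of the weights of $R_\gamma$ and $\fg_\gamma$ proportional to $x_a/x_b$ with $a\in A$, $b\in B$. Thus $R_{BA}=q^{-1}R_{AB}^\vee$. Define
\[
\zeta(A,B)=\hs(R_{BA}+q^{-1}\fg_{AB}-\fg_{BA}),\qquad
f\star g=\sum_{A\sqcup B}f(x_A)\,g(x_B)\,\zeta(A,B).
\]
Pairing each weight $w$ with $q^{-1}w^{-1}$ shows that
\begin{equation}\label{braiding}
\zeta(B,A)/\zeta(A,B)\longrightarrow\kappa^{(\gamma_A,\gamma_B)}\qquad\text{as }x_A\to\infty .
\end{equation}

Let $\delta_\gamma$ be the determinant of the representation space of the undoubled quiver. Let $\cH_\gamma$ be $\delta_\gamma^{-1/2}$ times the image of $K_{G_\gamma}(Z_\gamma)$ in $K_{G_\gamma}(R_\gamma)=\F[x^{\pm1}]^{\Sym}$. Only the class of $\delta_\gamma$ modulo squares matters here, so we may take $\delta_\bu=\det T^{1/2}$.

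\begin{thm}\label{negut}
(Negu\c t \cite{Ne23a}, Varagnolo--Vasserot \cite{VV22}.) The map $K_{G_\gamma}(Z_\gamma)\to\cH_\gamma$ is an isomorphism. The sum of the spaces $\cH_\gamma$ is the algebra generated under $\star$ by Laurent polynomials in one variable.
\end{thm}

Our kernel differs from that of \cite{Ne23a} by a monomial, which does not affect the statement. The Koszul complex of $\mu$ has class $\Delta_\gamma=\prod_{i\in I}\prod_{a,b}(1-qx_{i,a}/x_{i,b})$. Each descendent $\tau$ therefore gives an element
\[
f_\tau=\delta_\gamma^{-1/2}\Delta_\gamma\,\tau\in\cH_\gamma ,
\]
and we call such elements \emph{ordinary}.

We recall the geometry of the product. For $\gamma=\gamma_1+\dots+\gamma_r$, let $\mathbf P\subset G_\gamma$ and $R^+\subset R_\gamma$ preserve a flag with subquotients of dimensions $\gamma_i$, where $\gamma_1$ is the subspace. Let $L=\prod G_{\gamma_i}$, and let $\mathfrak n$ be the nilradical of the Lie algebra $\mathfrak p$ of $\mathbf P$. Up to a monomial, the $r$-fold product pulls a class back from $\prod R_{\gamma_i}$ to $R^+$, multiplies it by the Koszul complex of the $\mathfrak n$-component of $\mu$, and pushes it forward along $G_\gamma\times^{\mathbf P}R^+\to R_\gamma$.

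\begin{lem}\label{kunneth}
We have $K_L(\prod Z_{\gamma_i})=\bigotimes\cH_{\gamma_i}$. Up to a monomial, Gysin restriction along $\prod R_{\gamma_i}\subset R_\gamma$ is the inclusion of Laurent polynomials.
\end{lem}
\begin{proof}
Direct image to $Z_\gamma$ followed by Gysin restriction is multiplication by an Euler class. That class has invertible leading coefficient for a generic central cocharacter of $L$, so the direct image is injective. The group $K_L(Z_\gamma)$ is the flat base change of $K_{G_\gamma}(Z_\gamma)$ to $K_L(pt)$, so it embeds in $K_L(pt)$. Hence $K_L(\prod Z_{\gamma_i})$ embeds in $K_L(\prod R_{\gamma_i})$.

Its image contains the tensor product. It also lies in the image of $K_L(Z_{\gamma_i}\times\prod_{j\ne i}R_{\gamma_j})$ for every $i$, and these images intersect in the tensor product. The last claim is base change.
\end{proof}

For $f\in\cH_\gamma$ let $\deg_Af$ be its top degree in the variables of $A$, and put
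\[
\nu_{\gamma_A}(f)=\deg_Af-\tfrac12\dim R_{AB}\in\Z .
\]
For $\gamma=\bu$ this gives $\nu_\beta(f_\tau)=N_\tau(\beta)$. The degree of $\zeta(A,B)$ along a real cocharacter $\xi$ is
\begin{equation}\label{degzeta}
\tfrac12\sum_{w\in R_{AB}}|\langle w,\xi\rangle| .
\end{equation}
It follows that
\begin{equation}\label{subadditive}
\nu_\beta(f\star g)\le\max_{\beta'+\beta''=\beta}\big(\nu_{\beta'}(f)+\nu_{\beta''}(g)\big).
\end{equation}

\subsection{Twisted commutators}
We set $x_\infty=1$ when convenient, and restore $x_\infty$ by homogeneity.

\begin{lem}\label{spreading}
Let $\gamma$ be framed or unframed. Over $\F(p)[z^{\pm1}]$, the space $\cH_\gamma$ is spanned by the ordinary elements and the elements
\begin{equation}\label{commutator}
b\star a-p^{\deg a}z^{\dim a}\,a\star b ,
\end{equation}
where $a$ is homogeneous and unframed, and $\dim a,\dim b\neq0$.
\end{lem}
\begin{proof}
Let $\mathcal N$ be their span. For an ordering $o$ of the variables and $\phi\in\F(p)[x^{\pm1}]$, put $\langle\phi\rangle_o=\Sym\big(\phi\prod_{a<_ob}\zeta(a,b)\big)$. These elements span $\cH_\gamma$ by Theorem \ref{negut}. Let $I_o$ be the largest ideal with $\langle I_o\rangle_o\subset\mathcal N$, and let $\Sigma_o$ be its zero set over $\overline{\F(p)}$. We must show that each $\Sigma_o$ is empty. Define the height of a coordinate using an extension of the valuation $\operatorname{ord}_p$. There are three rules.

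First, $\Delta_\gamma\in I_o$. So at a point of $\Sigma_o$ two of the variables have the same height.

Second, let $o'$ differ from $o$ by exchanging neighbours $a,b$. Write $\zeta(a,b)/\zeta(b,a)=\psi/\psi'$, where $\psi,\psi'$ are products of linear forms in $x_a,x_b$ over $\F$. Then $\langle\phi\psi'\rangle_o=\langle\phi\psi\rangle_{o'}$. So $\Sigma_o$ and $\Sigma_{o'}$ agree at points where $x_a$ and $x_b$ have different heights.

Third, let $o=AB$ be a concatenation. By \eqref{commutator}, a point $(x_A,x_B)$ of $\Sigma_{AB}$ gives the point $(px_A,x_B)$ of $\Sigma_{BA}$ if $A$ is unframed, and the point $(x_A,p^{-1}x_B)$ otherwise.

Suppose that some $\Sigma_o$ has a point. By the second rule we may assume that heights decrease weakly along $o$. Apply the third rule to a cut $o=AB$. All heights in $A$ now exceed those in $B$, so the second rule restores the order $o$. After doing this at every cut, all heights are distinct. This contradicts the first rule.
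\end{proof}

\section{\textbf{Quasimap moduli space and vertex functions}}

\subsection{Vertex functions with descendents}
The bare vertex $\Ver^{(\tau)}$ is defined like $\CAP^{(\tau)}$, using quasimaps that are nonsingular at $p_2$ and $\C^*_p$-localisation. A fixed quasimap has $\cV_i=\bigoplus_a\cO(d_{i,a})$, with weights $x_{i,a}$ at $p_2$ and $x_{i,a}p^{d_{i,a}}$ at $p_1$. Put $d_\infty=0$. Let $A_1,\dots,A_r$ be the level sets of $d$ in decreasing order, with dimension vectors $\gamma_i$. The fixed locus of this type consists of the points of $X$ with a flag of subrepresentations of type $(\gamma_1,\dots,\gamma_r)$. Its obstruction theory is $\mathfrak p\to R^+\to q^{-1}\mathfrak p$, with $\mathfrak p$ taken inside $\fg_\bv$. See \cite[Section 7.2]{O15} and \cite[Section 3]{AFO18}.

Let $\cH$ be the degree zero part of $\cH_\bu$. Define $\res:\cH\to K(X)$ by $\res f=\cK_X^{1/2}(\delta_\bu^{1/2}f)|_X$. Here we restrict a class on $Z_\bu$ to the stable locus, so $\res f_\tau=\tau\cK_X^{1/2}$. With $\cT=R_\bu-(1+q^{-1})\fg_\bv$, put
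\begin{equation}\label{vertex}
J_d=\hs\Big(\frac{\cT(x)-\cT(xp^d)}{1-p^{-1}}\Big)\frac{\Delta_\bu(x)}{\Delta_\bu(xp^d)},\qquad
\sV(f)=\res\sum_dz^d\,f(xp^d)\,J_d ,
\end{equation}
where $z^d=\prod z_i^{d_{i,a}}$.

The sum is understood as follows. Up to a monomial, the factors of $J_d$ not containing $p$ multiply to $\prod_{i<j}\zeta(A_i,A_j)$. So the sum over a Weyl orbit of $d$ is a shuffle product, divided by a symmetric product of factors $1-p^lw$ with $l\neq0$. Such a denominator acts invertibly on $K(X)\otimes\F(p)$. The shuffle product restricts to zero on $X$ unless
\begin{equation}\label{effective}
\theta\cdot(\gamma_1+\dots+\gamma_i)>0\qquad(1\le i<r).
\end{equation}
Hence $\sV(f)$ has finitely many terms with $\theta\cdot d$ below any given bound. All our series in $z$ are of this kind.

\begin{prop}\label{localisation}
We have $\Ver^{(\tau)}=\sV(f_\tau)$.
\end{prop}
\begin{proof}
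The argument of $\hs$ in \eqref{vertex} is $\cT|_{p_2}-H^\bullet(\cT)$. Its moving part gives the contribution of the virtual normal bundle, together with its share of $\cK_{vir}^{1/2}$. The factors of $\Delta_\bu(xp^d)$ that contain $p$ cancel between $f_\tau$ and $J_d$. What remains of $\Delta_\bu$ in $f_\tau$ is $\prod\Delta_{\gamma_i}$. By the geometric description of $\star$, symmetrising this against $\prod\zeta(A_i,A_j)$ gives the pushforward of the Koszul complex of $q^{-1}\mathfrak p$, twisted by the square root of the relative virtual canonical bundle. Finally, the polarisation term is $\delta_\bu^{1/2}(x)\delta_\bu^{-1/2}(xp^d)$. So \eqref{vertex} is the virtual localisation formula.
\end{proof}

\subsection{The trace property}
\begin{prop}\label{trace}
If $a,b$ are homogeneous and $a\star b\in\cH$, then
\[
\sV(b\star a)=p^{\deg a}z^{\dim a}\,\sV(a\star b).
\]
\end{prop}
\begin{proof}
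Since $z^\bu=1$ and $\deg a+\deg b=0$, we may assume that $a$ is unframed. Let $1_A$ be the indicator vector of a set $A$ of dimension $\dim a$. For $d=1_A$, the argument of $\hs$ in \eqref{vertex} is $\cT_{BA}-p\cT_{AB}$, and the ratio of the $\Delta$'s is $\hs\big(q^{-1}(1-p)\fg_{AB}+q^{-1}(1-p^{-1})\fg_{BA}\big)$. Therefore $J_{1_A}=\zeta(A,B)(x)/\zeta(B,A)(xp^{1_A})$. Since $J_{d+e}(x)=J_d(x)J_e(xp^d)$, we get
\[
J_{d+1_A}\cdot\zeta(B,A)(xp^{d+1_A})=J_d\cdot\zeta(A,B)(xp^d).
\]
So the term $(A,d+1_A)$ of $\sV(b\star a)$ is $p^{\deg a}z^{\dim a}$ times the term $(A,d)$ of $\sV(a\star b)$.

The terms may be regrouped in this way. Indeed, the sum over a Weyl orbit of pairs $(A,d)$ is again a shuffle product, for a refinement of the flag of $d$. It restricts to zero unless \eqref{effective} holds.
\end{proof}

\subsection{Expansion of the vertex function}
A \emph{chain} is a non-empty sequence $0<\Gamma_1<\dots<\Gamma_l<\bu$ with all $\theta\cdot\Gamma_i>0$.

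\begin{prop}\label{expansion}
Let $f\in\cH$, and expand the coefficients of $\sV(f)$ at $p=\infty$. Then
\begin{equation}\label{expand}
\sV(f)=\res f+\sum_{\text{chains }\Gamma}\ \sum_{n_i\le\nu_{\Gamma_i}(f)}C_{\Gamma,\mathbf n}\prod_i\frac{Y_{\Gamma_i,n_i}}{1-Y_{\Gamma_i,n_i}},\qquad C_{\Gamma,\mathbf n}\in K(X)[[p^{-1}]].
\end{equation}
The expansion at $p=0$ has the same form, with monomials $Y_{\bu-\Gamma_i,n_i}^{-1}$, bounds $n_i\le\nu_{\bu-\Gamma_i}(f)$ and coefficients in $K(X)[[p]]$.
\end{prop}
\begin{proof}
Fix the level sets of $d$ and put $\Gamma_i=\gamma_1+\dots+\gamma_i$. Up to a constant, $d=\sum_{i<r}m_i1_{A_1\cup\dots\cup A_i}$ with $m_i\ge1$. Let $\phi(y)=\prod_{k\ge0}(1-yp^{-k})$. A pair of weights $w,q^{-1}w^{-1}$ of $\cT$ with $\langle w,d\rangle=l>0$ contributes
\[
\Big(\kappa^lp^{-l/2}\,\frac{\phi(q^{-1}w^{-1})\,\phi(w^{-1}p^{-1-l})}{\phi(w^{-1}p^{-1})\,\phi(q^{-1}w^{-1}p^{-l})}\Big)^{\pm1}
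\]
to $J_d$, and $p^{-l}$ is a product of some of the $p^{-m_i}$. Including the factors $f$ and $\Delta_\bu$, we obtain
\[
z^df(xp^d)J_d=\prod_{i<j}\zeta(A_i,A_j)\cdot\prod_iY_{\Gamma_i,\nu_{\Gamma_i}(f)}^{m_i}\cdot\Phi(p^{-1},p^{-m_1},\dots,p^{-m_{r-1}}).
\]
Here $\Phi$ is a power series with coefficients in $\bigotimes\cH_{\gamma_i}$, independent of the $m_i$. Now symmetrise, restrict to $X$, use \eqref{effective}, and sum the geometric series in the $m_i$.

At $p=0$, write the same factor as $\kappa^{-l}p^{l/2}\prod_{k=1}^l\frac{1-qwp^{k-1}}{1-wp^k}$ and argue in the same way. The lowest degree of $f$ in a set of variables is minus its top degree in the complement.
\end{proof}

\section{\textbf{Windows and primitive elements}}

\subsection{Reduction to a window}
A \emph{slope} for $\gamma$ is a vector $s\in\mathbb R^{I\cup\{\infty\}}$ with $s\cdot\gamma\in\Z$. It is \emph{generic} if $s\cdot\gamma'\notin\Z$ for all $0<\gamma'<\gamma$ not proportional to $\gamma$. The \emph{window} $\cW_s(\gamma)\subset\cH_\gamma$ consists of the homogeneous $f$ of degree $s\cdot\gamma$ with $\nu_{\gamma'}(f)\le s\cdot\gamma'$ for all $\gamma'$.

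Equivalently, the exponents of $f$ lie in $s+\nabla_\gamma$, where $\nabla_\gamma$ is the polytope with support function $\xi\mapsto\frac14\sum_{w\in R_\gamma}|\langle w,\xi\rangle|$. The two descriptions agree because this function is linear once the coordinates of $\xi$ are ordered. By \eqref{subadditive}, windows of a fixed slope are closed under $\star$.

The \emph{excess} of an exponent $\chi$ is $\chi$ minus the nearest point of $s+\nabla_\gamma$ in the Euclidean norm. For a number $c$, we write $s+c$ for $s+(c,\dots,c)$.

\begin{lem}\label{reduction}
Let $f\in\cH_\gamma\setminus\cW_s(\gamma)$ be homogeneous of degree $s\cdot\gamma$, and let $\lambda$ be a longest excess of $f$. Let $\lambda_1>\dots>\lambda_r$ be its values, taken on sets $A_i$ of dimensions $\gamma_i$. Then $\lambda_1>0>\lambda_r$, and there is a non-zero $F\in\bigotimes_i\cW_{s+\lambda_i}(\gamma_i)$ with the following property.

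Let $F_\sigma$ be the product of the factors of $F$ in an order $\sigma$. Let $c_\sigma$ be the sum of $-(\gamma_i,\gamma_j)$ over the pairs reversed by $\sigma$. Then the excesses of $f-\kappa^{c_\sigma}F_\sigma$ of length at least $|\lambda|$ are those of $f$, with the Weyl orbit of $\lambda$ removed.

If a factor of $F$ is itself a product of elements of windows of slope $s+\lambda_i$, these elements may be moved past the other factors separately.
\end{lem}
\begin{proof}
The coordinates of $\lambda$ sum to zero. The terms of $f$ with excess $\lambda$ are exactly those that maximise $\langle\chi,\lambda\rangle$. Their exponents lie in $\lambda$ plus the face of $s+\nabla_\gamma$ in the direction $\lambda$. This face is $s+\prod\nabla_{\gamma_i}$, translated by the exponent of the leading term of $\prod_{i<j}\zeta(A_i,A_j)$. Let $F$ be the sum of these terms of $f$, divided by that leading term. It lies in the stated space by Lemma \ref{kunneth}.

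By \eqref{degzeta}, the exponents of $F_\sigma$ lie in the sum of $s+\nabla_\gamma$ and the convex hull of the orbit of $\lambda$. So their excesses are shorter than $\lambda$ or belong to this orbit. Only one term of the shuffle sum has maximal degree along $\lambda$. By \eqref{braiding}, its leading part is $\kappa^{-c_\sigma}$ times that of $f$. The same argument proves the last claim.
\end{proof}

We say that $f-\kappa^{c_\sigma}F_\sigma$ is \emph{simpler} than $f$. There are finitely many possible excesses of bounded length, and an orbit that has been removed never returns. So repeated simplification ends in the window.

Let $\eta$ be generic for $\gamma$, and put $\bar\cH_\gamma=K_{G_\gamma}(Z^{ss}_\gamma)$. This is a quotient of $\cH_\gamma$.

\begin{prop}\label{window}
\begin{enumerate}
\item The kernel of $\cH_\gamma\to\bar\cH_\gamma$ is spanned by the products $a\star b$ with $\eta\cdot\dim a<0$. If all $\eta\cdot\gamma_i=0$, then $K_L(\prod Z^{ss}_{\gamma_i})=\bigotimes\bar\cH_{\gamma_i}$.
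\item If $s$ is generic, then $\cW_s(\gamma)\to\bar\cH_\gamma$ is injective.
\item Let $\bar f\in\bar\cH_\gamma$ have degree $s\cdot\gamma$. Suppose that its Gysin restriction to $\bar\cH_{\gamma'}\otimes\bar\cH_{\gamma-\gamma'}$ has $\nu_{\gamma'}\le s\cdot\gamma'$ for all $\gamma'$ proportional to $\gamma$. Then $\bar f$ lifts to $\cW_s(\gamma)$.
\end{enumerate}
\end{prop}
\begin{proof}
Order the Harder--Narasimhan strata of $R_\gamma$ so that initial unions are open. An unstable stratum has a type $(\gamma_1,\dots,\gamma_r)$ with increasing ratios $\eta\cdot\gamma_i/|\gamma_i|$, so that $\eta\cdot\gamma_1<0$. It equals $G_\gamma\times^{\mathbf P}R^+_{ss}$, where $R^+_{ss}\subset R^+$ is the locus whose diagonal blocks $S_i$ are semistable for their own ratios.

For $i<j$, the $(i,j)$ block of $\mu$ is affine in the $(i,j)$ block of the representation, once the blocks nearer the diagonal are fixed. The cokernel of its linear part is dual to $\Hom(S_i,S_j)=0$. Thus $Z_\gamma\cap R^+_{ss}$ is an iterated affine bundle over $\prod Z_{\gamma_i}^{ss}$, cut out transversally by the $\mathfrak n$-component of $\mu$. By homotopy invariance, every class on this stratum of $Z_\gamma$ is the shuffle product of some $h\in K_L(\prod Z^{ss}_{\gamma_i})$.

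Extend $h$ to $\prod Z_{\gamma_i}$ and use Lemma \ref{kunneth}. The localisation sequence then gives the first claim of (1). The same argument, applied to one factor of a product at a time, gives the second.

For (2), let $f\in\cW_s(\gamma)$ vanish on all earlier strata, so that on the present stratum it is given by some $h$. Its Gysin restriction to $\prod Z^{ss}_{\gamma_i}$ is $h$ times the Euler classes of $q^{-1}\mathfrak n$ and of the normal bundle of the stratum in $R_\gamma$. Let $A=A_1$, and call the difference between the top and bottom degrees in $A$ the width. The Euler classes are not zero divisors, and they increase the width by $\dim R_{AB}$. But $s\cdot\gamma_1\notin\Z$, so $f$ has width less than $\dim R_{AB}$. Hence $h=0$.

For (3), choose a homogeneous lift $f$ and apply Lemma \ref{reduction}. If some $\eta\cdot\gamma_i<0$, put that factor first, so that $F_\sigma$ vanishes in $\bar\cH_\gamma$. Otherwise all $\eta\cdot\gamma_i=0$. Since $\lambda_1>0$, the hypothesis shows that $F$ vanishes in $\bigotimes\bar\cH_{\gamma_i}$. Then $F_\sigma$ vanishes in $\bar\cH_\gamma$ by (1). In both cases we obtain a simpler lift.
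\end{proof}

A non-empty quiver variety has a $T$-fixed point. So for an indivisible $\gamma$ and a generic $s$, the proposition and \eqref{nonempty} give
\begin{equation}\label{iso}
\cW_s(\gamma)\neq0\iff\gamma\text{ is a root},\qquad\text{and}\qquad
\res:\cW_s(\bu)\xrightarrow{\ \sim\ }K(X)\quad\text{if }s\cdot\bu=0 .
\end{equation}

\subsection{Primitive elements}
For $f\in\cW_s(\gamma)$ and $\gamma=\gamma_1+\dots+\gamma_r$, take the terms of $f$ that attain the window bound for every partial sum $\gamma_1+\dots+\gamma_i$. Divide them by the leading term of $\prod_{i<j}\zeta(A_i,A_j)$. This defines the \emph{face}
\[
\partial_{\gamma_1,\dots,\gamma_r}f\in\cW_s(\gamma_1)\otimes\dots\otimes\cW_s(\gamma_r),
\]
which is zero unless all $s\cdot\gamma_i$ are integers. Faces are coassociative. By \eqref{braiding} and \eqref{degzeta},
\begin{equation}\label{product}
\partial_{\gamma_1,\dots,\gamma_r}(f\star g)=\sum_{\gamma_i'+\gamma_i''=\gamma_i}\kappa^{\sum_{i>j}(\gamma_i',\gamma_j'')}\;\partial_{\gamma'_1,\dots,\gamma'_r}f\star\partial_{\gamma''_1,\dots,\gamma''_r}g .
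\end{equation}
An element is \emph{primitive} if all its faces with two non-zero parts vanish.

\begin{prop}\label{primitive}
Let $\alpha$ be unframed and indivisible, let $s$ be a generic slope for $k\alpha$, and put $n=s\cdot k\alpha$.
\begin{enumerate}
\item If $\alpha$ is not a root, then $\cW_s(k\alpha)=0$.
\item If $\alpha$ is a real root, then $\cW_s(k\alpha)=0$ unless $k\mid n$. If $k\mid n$, it is spanned by $P^{\star k}$, where $P\in\cW_s(\alpha)$ is non-zero and primitive.
\item If $\alpha$ is an imaginary root, then $\cW_s(k\alpha)$ contains a non-zero primitive element.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $\eta$ generic for $k\alpha$. Part (1) follows from \eqref{nonempty} and Proposition \ref{window}(2).

Now let $\alpha$ be a root. Then $Z_\alpha^{ss}$ is smooth. Choose a stable $S\in Z_\alpha^{ss}$ whose isomorphism class is $T$-fixed. Its stabiliser in $G_\alpha\times T$ splits as $\C^*\times T$. Write $y_i$ for the coordinate on the factor $\C^*$ of the $i$-th copy of $S$. By Proposition \ref{window}, identities between faces may be checked on semistable loci.

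\emph{The real case.} Stable modules $S',S''$ of dimension $\alpha$ over the preprojective algebra satisfy $\dim\Ext^1(S',S'')=2\dim\Hom(S',S'')-(\alpha,\alpha)$. Hence $S$ is unique and rigid, $Z^{ss}_{k\alpha}$ is the orbit of $S^{\oplus k}$, and $\bar\cH_{k\alpha}=\F[y_1^{\pm1},\dots,y_k^{\pm1}]^{\Sym}$.

The orbit of $S$ has codimension $\frac12\dim R_\alpha$. So Gysin restriction to $(Z^{ss}_\alpha)^k$ multiplies by an Euler class of width $(k-1)\dim R_\alpha$ in $y_1$. This is the full width allowed by the window. An element of the window is therefore homogeneous in $y_1$, and so it is a multiple of a power of $y_1\cdots y_k$. Thus $\dim\cW_s(k\alpha)\le1$, with equality only if $k\mid n$.

If $k\mid n$, choose $P\ne0$ in $\cW_s(\alpha)$ by \eqref{iso}. It is primitive since $s$ is generic. By \eqref{product}, $\partial_{\alpha,\dots,\alpha}P^{\star k}=\sum_{\sigma\in\mathfrak S_k}q^{\operatorname{inv}\sigma}P^{\otimes k}\neq0$.

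\emph{The case $(\alpha,\alpha)<0$.} Write $n=km+l$ with $0\le l<k$. As $\alpha$ is indivisible, $G_{k\alpha}$ has a character $\cL$ of degree $km$. Put $\tau=\cL\cdot(\sum x_{i,a})^l$. For $0<j<k$ we have
\[
\nu_{j\alpha}(f_\tau)=jm+l+\tfrac12j(k-j)(\alpha,\alpha)\le jm+l-j(k-j)<jn/k .
\]
So the class of $f_\tau$ in $\bar\cH_{k\alpha}$ lifts to a primitive element of the window. To see that it is non-zero, restrict it to $(Z_\alpha^{ss})^k$ and then to the point $(S,\dots,S)$. Each $\Delta_\alpha$ becomes $(1-q)[\cO]$, and the other factors of $f_\tau$ become non-zero Laurent polynomials in the $y_i$.

\emph{The case $(\alpha,\alpha)=0$.} After multiplying by a character we may assume that $m=n/k>0$. Take the flag with $k$ steps of dimension $\alpha$. Let $\mathcal Y_k\subset R^+$ be the locus where all diagonal blocks are isomorphic to $S$ and all blocks $\mu_{i,i+1}$ vanish. The block $\mu_{i,i+1}$ is linear in the $(i,i+1)$ block of the representation, and its cokernel is the line $q^{-1}y_i/y_{i+1}$. So $\mathcal Y_k$ is a vector bundle over a product of orbits. It is closed in $R^+\cap R^{ss}_{k\alpha}$, so the map $G_{k\alpha}\times^{\mathbf P}\mathcal Y_k\to R^{ss}_{k\alpha}$ is proper. Define $H_k\in\bar\cH_{k\alpha}$ as the pushforward of the Koszul complex of the remaining blocks $\mu_{ij}$, $j-i\geq2$, tensored with
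\[
y^{\mathbf m}=\prod_iy_i^{\lfloor im\rfloor-\lfloor(i-1)m\rfloor}.
\]
Define $H_j$ in the same way whenever $j\le k$ and $jm\in\Z$.

Because $(\alpha,\alpha)=0$, the monomial relating $\zeta$ to the geometric kernel is a constant on each pair of copies of $S$. We normalise $H_j$ by the $\binom j2$-th power of this constant.

Let $A$ have dimension $j\alpha$, and compute the Gysin restriction of $H_k$ by localisation for the cocharacter $1_A$. Since $S$ is indecomposable, each step of a fixed flag lies in $A$ or in $B$. So the fixed components are indexed by the subsets $J\subset\{1,\dots,k\}$ of size $j$. The moving part of the contribution of $J$ is
\[
y^{\mathbf m}\prod_{i<i'}\zeta(i,i')\Big/\prod_i(1-qy_{i+1}/y_i).
\]
Here $\zeta(i,i')$ is the kernel between two steps, and the products run over the pairs $(i,i')$ and $(i,i+1)$ with exactly one member in $J$. By \eqref{braiding}, the product of the kernels is asymptotic to $\zeta(A,B)$.

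Write $\{\cdot\}$ for the fractional part. A maximal interval $[a+1,b]$ of $J$ adds $\{am\}-\{bm\}-1<0$ to $\nu_{j\alpha}-jm$ if $a\ge1$. It adds $-\{bm\}$ if $a=0$. Hence $\nu_{j\alpha}\le jm$, and equality comes only from $J=[1,j]$ with $jm\in\Z$. That component gives $H_j\otimes H_{k-j}$. So the $H_j$ lift to windows, and $\partial_{j\alpha,j'\alpha}H_{j+j'}=H_j\otimes H_{j'}$. All powers of $\kappa$ in \eqref{product} are now trivial. It follows that the component $P$ of $\log(1+\sum H_j)$ in dimension $k\alpha$ is primitive.

To see that $P\neq0$, apply the functional $\chi\big(Z^{ss}_{k\alpha}/G_{k\alpha},\,-\otimes\sum x_{i,a}^{-n}\big)$, defined by $T$-localisation on the GIT quotient. On $H_k$ it is an Euler characteristic on $\mathcal Y_k/\mathbf P$. Up to a character of $T$, it is the constant term of
\[
\frac{y^{\mathbf m}\sum x_{i,a}^{-n}}{\prod_{i<k}(1-qy_{i+1}/y_i)}\ \prod_{i<i'}\Sym^\bullet\big(R_{ii'}-(1+q^{-1})\fg_{ii'}\big)^\vee ,
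\]
expanded in the ratios $y_{i'}/y_i$ with $i<i'$. This constant term is a Laurent polynomial on $T$, and we evaluate it at $1\in T$. The virtual characters in the last product have rank $-(\alpha,\alpha)=0$, so that product becomes $1$. What remains is the constant term of
\[
|\alpha|\,y^{\mathbf m}\sum_iy_i^{-n}\Big/\prod_{i<k}(1-y_{i+1}/y_i).
\]
All coefficients of this series are non-negative, and the term with $y_k^{-n}$ contributes. So the constant term is positive.

For a product of several $H_j$ the same formula holds, with the denominators between different factors omitted. Each factor has positive degree, and $y_i^{-n}$ changes the degree of only one of them. So the constant term is zero. Hence the functional is non-zero on $P$.
\end{proof}

\subsection{Raising operators}\label{raising}
Fix an indivisible positive root $\alpha$ of $Q$ and $m\in\mathbb Q$. Choose $s_0$ with $s_0\cdot\bu=0$ and $s_0\cdot\alpha=m$, such that $s_0\cdot\gamma\notin\mathbb Q$ for unframed $\gamma$ not proportional to $\alpha$. For $\bu'=\bu-k\alpha$ with $km\in\Z$, let $\cW^-(\bu')\subset\cW_{s_0}(\bu')$ be the common kernel of the faces $\partial_{j\alpha,\bu'-j\alpha}$, $j\ge1$. It is the window of a generic slope equal to $s_0-\epsilon$ on $I$. So it is non-zero exactly when $\bu'$ is a root.

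Let $P\in\cW_{s_0}(\beta_0)$ be a primitive element from Proposition \ref{primitive}, where $\beta_0=\alpha$ in the real case. By \eqref{product}, the operator
\[
\se f=P\star f-\kappa^{-(\beta_0,\bu')}f\star P
\]
maps $\cW^-(\bu')$ to $\cW^-(\bu'+\beta_0)$.

\begin{lem}\label{nonzero}
If $\bu-l\beta_0$ is a root, there is $g\in\cW^-(\bu-l\beta_0)$ with $\se^lg\neq0$. In particular $\bu-i\beta_0$ is a root for $0\le i\le l$.
\end{lem}
\begin{proof}
Let $f\in\cW^-(\bu')$ be non-zero. Let $r\ge0$ be maximal such that some face $\partial_{\bu_0,\gamma_1,\dots,\gamma_r}f$, with non-zero unframed $\gamma_i$, does not vanish. Its first factor lies in $\cW^-(\bu_0)$ by coassociativity, so $\bu_0$ is a root. By \eqref{product}, the faces of $\se f$ with $r+1$ unframed parts are obtained from these faces by the rule
\begin{equation}\label{insert}
h\otimes b_1\otimes\dots\otimes b_r\longmapsto\sum_{i=0}^r\big(\kappa^{(\beta_0,\bu_i)}-\kappa^{-(\beta_0,\bu_i)}\big)\,h\otimes b_1\otimes\dots\otimes b_i\otimes P\otimes b_{i+1}\otimes\dots\otimes b_r,
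\end{equation}
where $\bu_i=\bu_0+\gamma_1+\dots+\gamma_i$.

Let $\alpha$ be imaginary and $\bu'<\bu$. Lemma \ref{strings} gives $(\beta_0,\bu_i)\le(\beta_0,\bu_0)<0$. So no non-empty sum of the coefficients in \eqref{insert} vanishes. Choose an ordered homogeneous basis of the unframed windows, with $P$ as its largest element. For a fixed basis vector $h$, let $b_1\cdots b_r$ be the lexicographically largest word that occurs. Then the word $Pb_1\cdots b_r$ arises from no other word, and its coefficient is non-zero. Hence $\se$ is injective, and any $g\ne0$ will do.

Let $\alpha$ be real, and let $k\ge l$ be maximal with $\bu-k\alpha$ a root. Choose $h\neq0$ in $\cW^-(\bu-k\alpha)$. It has $r=0$, and $M=-(\alpha,\bu-k\alpha)\ge k$ by Lemma \ref{strings}. By \eqref{insert}, the coefficient of $h\otimes P^{\otimes k}$ in the last face of $\se^kh$ is
\[
\prod_{j=1}^k\ \sum_{i=0}^{j-1}(\kappa^{2i-M}-\kappa^{M-2i})=\prod_{j=1}^k\Big((\kappa^{j-1-M}-\kappa^{M-j+1})\sum_{i=0}^{j-1}\kappa^{2i-j+1}\Big)\neq0 .
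\]
Take $g=\se^{k-l}h$.
\end{proof}

\section{\textbf{Capped and capping operators}}

\subsection{The classical window}
Localisation on the space of relative quasimaps gives $\CAP^{(\tau)}=\Psi\,\Ver^{(\tau)}$, where the capping operator $\Psi=1+O(z)$ does not depend on $\tau$; see \cite[Sections 7.1 and 7.4]{O15}. Each coefficient of $\Psi-1$ is a pushforward from a space of quasimaps from chains of unparametrised rational curves. There $p$ enters only through the factor $1/(1-p\psi)$ for smoothing the node at $p_2$. So the coefficients of $\Psi-1$ are regular at $p=0$ and vanish at $p=\infty$.

For $f\in\cH$ put $\CAP(f)=\Psi\,\sV(f)$. This map has the trace property of Proposition \ref{trace}, and $\CAP(f_\tau)=\CAP^{(\tau)}$ by Proposition \ref{localisation}. From now on slopes for $\bu$ satisfy $s\cdot\bu=0$. Fix a small slope $s_*$ whose direction is close to $-\theta$, such that $1$ and its coordinates on $I$ are linearly independent over $\mathbb Q$. Condition (b) of Definition \ref{admissible} then reads $n>s_*\cdot\beta$.

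The next statement is a form of the rigidity argument of \cite{O15,AO17}.

\begin{prop}\label{classical}
If $f\in\cW_{s_*}(\bu)$, then $\CAP(f)=\res f$.
\end{prop}
\begin{proof}
We first show that the coefficients of $\CAP(f)$ are Laurent polynomials in $p$ for every $f\in\cH$. For ordinary $f$ this follows from the properness of $\hat{\mathrm{ev}}_{p_2}$. Tautological classes span $K(X)$ \cite{MN18}. So by Proposition \ref{window}(1), any $f$ is an ordinary element plus products $a\star b$ with $\theta\cdot\dim a<0$. For these, $\CAP(a\star b)=p^{-\deg a}z^{-\dim a}\CAP(b\star a)$. Each repetition of this step raises the $\theta$-degree in $z$ by at least a fixed amount, which proves the claim.

Now let $f$ lie in the window. If $\theta\cdot\Gamma>0$, then $\nu_\Gamma(f)\le-1$ and $\nu_{\bu-\Gamma}(f)\le0$. By Proposition \ref{expansion}, $\sV(f)$ tends to $\res f$ at $p=\infty$ and is regular at $p=0$. The same then holds for $\CAP(f)$. A Laurent polynomial that is regular at both points is constant.
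\end{proof}

\subsection{The recursion}
Apply Lemma \ref{reduction} to $f\in\cH$ with two orders that differ by a cyclic rotation. We obtain simpler elements $f'=f-\kappa^{c'}\sum a\star b$ and $f''=f-\kappa^{c''}\sum b\star a$. The trace property gives
\begin{equation}\label{recursion}
(1-Y)\CAP(f)=\CAP(f'')-Y\CAP(f'),\qquad Y=\kappa^{c''-c'}p^{\deg a}z^{\dim a}.
\end{equation}
If we start from the natural order and $a$ is the first factor, of degree $n_1$, then $Y=Y_{\gamma_1,n_1}$. Taking $s=s_*$ and using Proposition \ref{classical}, we obtain the following.

\begin{cor}\label{rational}
For $f\in\cH$, the series $\CAP(f)$ is a polynomial in finitely many fractions $1/(1-Y)$, with coefficients in $K(X)$.
\end{cor}

Let $t\in\F[p^{\pm1},z^{\pm1}]$ be a prime factor of a binomial $1-\kappa^cp^nz^\gamma$ with $0<\gamma<\bu$, and let $\cO_t$ be the local ring at $t$. Such binomials are square-free. Two of them can share a factor only if their exponents in $(p,z)$ are proportional. So $t$ determines the \emph{wall} $\{s:\ s\cdot\gamma=n\}$. Put $\Lambda_s=\cO_t\cdot\CAP(\cW_s(\bu))$.

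\begin{lem}\label{lattice}
If $s$ and $s_*$ lie strictly on the same side of the wall of $t$, then $\Lambda_s=\cO_t\otimes K(X)$.
\end{lem}
\begin{proof}
This holds at $s_*$, so it suffices to show that $\Lambda_s$ is locally constant off the wall. Let $s$ be close to a slope $s_1$ that is not on the wall. The $\nu_\gamma$ are integers, so $\cW_s\subset\cW_{s_1}$. Simplify an element of $\cW_{s_1}$ with respect to $s$. All excesses are small, so by integrality all factors that appear lie in windows of slope $s_1$. Thus $\deg a=s_1\cdot\dim a$ in \eqref{recursion}, and $1-Y$ is a unit of $\cO_t$. Hence $\Lambda_{s_1}=\Lambda_s$.
\end{proof}

\section{\textbf{Poles of the capped vertex function}}\label{section-6}

\subsection{The denominator}
We prove two bounds on the order of the pole along a prime $t$. The first sees the roots, and the second sees the degree of the descendent.

\begin{prop}\label{bound1}
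For $f\in\cH$, the order of the pole of $\CAP(f)$ along $t$ is at most the number of admissible pairs with $t\mid b_{\beta,n}$.
\end{prop}
\begin{proof}
Run the recursion with $s=s_*$, and consider one step. The factors of $F$ have degrees $n_i=s_*\cdot\gamma_i+\lambda_i|\gamma_i|$.

If $r\ge3$, two of the factors are unframed. Their pairs $(\gamma_i,n_i)$ are not proportional, because the $\lambda_i$ differ. Either factor can be placed first and rotated, and one of the two resulting binomials is prime to $t$. So this step need not create a pole.

Let $r=2$, and put $(\beta,n)=(\gamma_1,n_1)$. Since $\lambda_1>0$, condition (b) holds. Both slopes $s_*+\lambda_i$ are generic for $\gamma_i$. Indeed, $(s_*+\lambda_i)\cdot\gamma'$ is rational only if $|\gamma_i|\gamma'-|\gamma'|\gamma_i$ is a multiple of $\bu$, and this vector has coordinate sum zero. As $F\neq0$, Proposition \ref{primitive} and \eqref{iso} show that $\beta=\pm k\alpha$ for a root $\alpha$ and that (a) and (c) hold. If $\alpha$ is imaginary, the binomial in \eqref{recursion} is $b_{\beta,n}$. If $\alpha$ is real, the unframed factor is $P^{\star k}$. We then rotate only one copy of $P$, and the binomial is again $b_{\beta,n}$.

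The pair $(\beta,n)$ determines the orbit of $\lambda$. So it occurs at most once along each branch of the recursion.
\end{proof}

\begin{prop}\label{bound2}
Let $(\beta,n)$ be admissible and $t\mid b_{\beta,n}$. For $f\in\cH$, the order of the pole of $\CAP(f)$ along $t$ is at most the number of integral pairs $(\beta',n')\in\mathbb Q_{>0}(\beta,n)$ with $t\mid1-Y_{\beta',n'}$ and $n'\le\nu_{\beta'}(f)$.
\end{prop}
\begin{proof}
Suppose first that $\theta\cdot\beta>0$. Choose a slope $\sigma$ on the wall of $t$, and give $p^lz^d$ the weight $\sigma\cdot d-l$. Then $t$ is homogeneous. Let $\mathcal A$ be the ring of formal sums of such monomials over $\F$ with finitely many terms of weight below any bound. Comparing homogeneous components shows that
\begin{equation}\label{faithful}
t^i\mathcal A\cap\F[p^{\pm1},z^{\pm1}]=t^i\,\F[p^{\pm1},z^{\pm1}].
\end{equation}

Let $\Pi$ be the product of the binomials $1-Y_{\Gamma,l}$ with $\theta\cdot\Gamma>0$ and $\sigma\cdot\Gamma\le l\le\nu_\Gamma(f)$. The other monomials $Y_{\Gamma,l}$ in \eqref{expand} have positive weights, which tend to infinity. The members of a chain are distinct. Hence $\Pi\,\sV(f)\in\mathcal A\otimes K(X)$.

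Take a generic $s$ close to $\sigma-\theta$ and a basis $f_i$ of $\cW_s(\bu)$. By \eqref{expand}, $\sV(f_i)$ equals $\res f_i$ plus terms of positive weight. By \eqref{iso}, the $\sV(f_i)$ form a basis of $\mathcal A\otimes K(X)$. Since $s\cdot\beta<n$, Lemma \ref{lattice} shows that the $\CAP(f_i)$ form a basis of $\cO_t\otimes K(X)$.

Write $g\CAP(f)=\sum g_i\CAP(f_i)$ with Laurent polynomials $g\ne0$ and $g_i$. Applying $\Psi^{-1}$ gives the same identity for $\sV$, so $\Pi g_i\in g\mathcal A$. By \eqref{faithful}, $\Pi g_i/g\in\cO_t$. Thus $\Pi\CAP(f)$ is regular along $t$, which gives the bound.

If $\theta\cdot\beta<0$, use the expansion at $p=0$, the weight $l-\sigma\cdot d$, and a slope close to $\sigma+\theta$.
\end{proof}

We record which pairs on one ray share the prime $t$. If $(\alpha,\alpha)\ne0$, then $c(k\alpha)/k$ is strictly monotone in $k$. Since $\kappa$ is not a root of unity, $t$ divides $1-Y_{\beta',n'}$ for only one pair on the ray. If $(\alpha,\alpha)=0$, then $c$ is linear on the ray. The pairs in question are then the multiples $i(\beta_0,n_0)$ of the smallest one.

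\begin{proof}[Proof of Theorem \ref{main}(1)]
By Corollary \ref{rational} and Proposition \ref{bound1}, every pole divides some admissible $b_{\beta,n}$. If $(\alpha,\alpha)\ne0$, Proposition \ref{bound2} shows that the pole is simple and requires $n\le N_\tau(\beta)$.

Let $(\alpha,\alpha)=0$. The integers $i$ for which $i(\beta_0,n_0)$ is admissible form an initial interval, by Lemma \ref{nonzero}. So do those with $in_0\le N_\tau(i\beta_0)$, because $\frac1i\deg_{i\beta_0}$ of a symmetric function is non-increasing in $i$. The multiplicity of $t$ in $D_\tau$ is the length of the shorter interval. By the two propositions, it bounds the order of the pole.

So $D_\tau\CAP^{(\tau)}$ has no poles on the K\"ahler torus, and it is a Laurent polynomial. Its coefficients are finite combinations of those of $\CAP^{(\tau)}$ over $\Z[\kappa^{\pm1},p^{\pm1}]$, so they are non-localised. Each fraction $1/(1-Y)$ has degree at most zero along every cocharacter of the K\"ahler torus. Corollary \ref{rational} then gives the claim on Newton polytopes.
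\end{proof}

\subsection{Existence of the poles for general sheaves}
Fix an admissible pair $(\beta,n)$ and a prime factor $t$ of $b_{\beta,n}$. We treat $\beta=k\alpha$. For $\beta=-k\alpha$, reverse the order of all products and faces and all inequalities between slopes, both here and in Section \ref{raising}.

Take $s_0$ as in Section \ref{raising} with $m=n/k$, and put $\bu'=\bu-\beta$. Define $\beta_0$ and $j$ as follows:
\begin{itemize}
\item if $\alpha$ is real, then $\beta_0=\alpha$ and $j=1$;
\item if $(\alpha,\alpha)<0$, then $\beta_0=\beta$ and $j=1$;
\item if $(\alpha,\alpha)=0$, then $\beta_0$ is the smallest vector for $t$, as above, and $\beta=j\beta_0$.
\end{itemize}
In every case write $(\beta,n)=l(\beta_0,n_0)$.

\begin{prop}\label{special}
There are $a\in\cW_{s_0}(\beta)$ and $g\in\cW^-(\bu')$ such that $\CAP(a\star g)$ has a pole of order exactly $j$ along $t$.
\end{prop}
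\begin{proof}
Take a non-zero primitive $P\in\cW_{s_0}(\beta_0)$. Put $a=P^{\star l}$, and take $g$ from Lemma \ref{nonzero}. Left and right multiplication by $P$ commute. Under $\CAP$, the trace property replaces right multiplication by $p^{n_0}z^{\beta_0}$ times left multiplication. Hence
\[
\CAP(\se^lg)=\prod_{i=1}^l\big(1-\kappa^{c(i\beta_0)/i}p^{n_0}z^{\beta_0}\big)\cdot\CAP(a\star g).
\]
The product is divisible by $t$ exactly $j$ times. The non-zero vector $\se^lg$ is part of a basis of $\cW^-(\bu)$, and the slope of this window lies on the same side of the wall as $s_*$. By Lemma \ref{lattice} and \eqref{iso}, $\CAP(\se^lg)$ is part of a basis of $\cO_t\otimes K(X)$. So it is regular and non-zero modulo $t$.
\end{proof}

\subsection{Existence of the poles for descendents}
\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\cH'\subset\cH$ be the subspace defined by $\nu_\beta\le n$ and by $\nu_{k'\alpha}<k'm$ for all $k'>k$. For $f\in\cH'$, let $\partial f\in\cH_\beta\otimes\cH_{\bu'}$ be the part of $f$ with $\nu_\beta=n$, divided by the leading term of $\zeta$. By Proposition \ref{bound2}, $t^j\CAP(f)$ is regular along $t$, and its value modulo $t$ depends only on $\partial f$. Call this value $\varphi(\partial f)$. We need an ordinary element of $\cH'$ on which it is non-zero.

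\emph{Step 1: $\varphi$ is a twisted trace in each factor.} Consider a product in $\cH$ of homogeneous factors $f_i$. Label each factor high or low, so that the high factors have total dimension $\beta$ and total degree $n$. Call the product \emph{separated} if
\[
\sum_i\nu_{\gamma_i}(f_i)<s_0\cdot\sum_i\gamma_i
\]
whenever the $\gamma_i\le\dim f_i$ are unframed and $\gamma_i\neq0$ for some low factor. This does not depend on the order of the factors.

By \eqref{subadditive}, a separated product lies in $\cH'$. By \eqref{braiding}, $\partial$ sends it to the product of the high factors tensored with the product of the low factors. A scalar $\kappa^{(\dim f_i,\dim f_{i'})}$ appears for each low $f_i$ that precedes a high $f_{i'}$. So the trace property gives
\begin{equation}\label{twotraces}
\begin{aligned}
\varphi(a''\star a'\otimes g)&=\kappa^{-(\dim a',\bu')}\,p^{\deg a'}z^{\dim a'}\,\varphi(a'\star a''\otimes g),\\
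\varphi(a\otimes g'\star b)&=\kappa^{(\dim b,\beta)}\,p^{\deg b}z^{\dim b}\,\varphi(a\otimes b\star g'),
\end{aligned}
\end{equation}
for arbitrary factors that form a separated triple, with $b$ unframed.

\emph{Step 2: lowering the framed factor.} Fix $a$ from Proposition \ref{special}. Let $s$ be a slope for $\bu'$ with $s\cdot\bu'=-n$ and with $s<s_0$ in every coordinate of $I$. Then $a$, together with low factors from windows of slope $s$, forms a separated product.

Repeat the proof of Lemma \ref{lattice} with the second line of \eqref{twotraces}. The binomials that occur have $\deg b<s_0\cdot\dim b$, so they are non-zero modulo $t$. Hence the span of $\varphi(a\otimes\cW_s(\bu'))$ over $\cO_t/t$ does not depend on $s$. It is non-zero by Proposition \ref{special}. Let $\cL=\prod x_{i,a}/x_\infty$, the product being over the variables of $\bu'$. We conclude that
\[
\varphi\big(a\otimes\cL^{-N}\cW^-(\bu')\big)\neq0\qquad\text{for every }N\ge0 .
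\]

\emph{Step 3: passing to ordinary elements.} Apply Lemma \ref{spreading} to $a$ and to a basis of $\cW^-(\bu')$. This involves finitely many ordinary elements and twisted commutators, which we may take homogeneous. Multiply the expressions for the basis by $\cL^{-N}$. They are identities in $z$, so we may rescale the $z_i$ by powers of $p$ and $\kappa$ to make all the commutators match \eqref{twotraces}.

For large $N$ all products involved are separated, so $\varphi$ kills the commutators. Hence $\varphi(f_{\tau'}\otimes\cL^{-N}f_{\tau''})\neq0$ for some $\tau',\tau''$ from a finite list that does not depend on $N$. Put
\[
\tau=\sum_{A\sqcup B}x^{\omega(A,B)}\,\tau'(x_A)\,(\cL^{-N}\tau'')(x_B),
\]
where $A$ has dimension $\beta$. Here $x^{\omega(A,B)}$ is the leading term, as $x_A\to\infty$, of
\[
\zeta(A,B)\,\Big(\frac{\delta_\bu}{\delta_\beta\delta_{\bu'}}\Big)^{1/2}\,\frac{\Delta_\beta\Delta_{\bu'}}{\Delta_\bu}.
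\]
For an unframed set $A'$, the term indexed by $A$ has degree at most $\mathrm{const}-N|A'\setminus A|$ in $A'$. So for large $N$ we have $f_\tau\in\cH'$ and $\partial f_\tau=f_{\tau'}\otimes\cL^{-N}f_{\tau''}$.

Thus $N_\tau(\beta)=n$, and $\CAP^{(\tau)}$ has a pole of order $j$ along $t$. The multiplicity of $t$ in $D_\tau$ is at most $j$ because $f_\tau\in\cH'$, and it is at least $j$ by part (1).

The condition $f_\tau\in\cH'$ involves only the exponents of $\tau$, and it does not depend on $t$. So for each $t$ we may take $\tau$ to be a monomial symmetric function. A generic integer combination of these works for all prime factors of $b_{\beta,n}$ at once.
\end{proof}

Corollary \ref{polar} follows from the two parts of the theorem. In the isotropic case, apply part (2) to the largest admissible multiple of $(\beta_0,n_0)$.

\subsection{Applications}\label{applications}
For the instanton moduli space $M(v,r)$, with the conventions of Proposition \ref{smirnov}, we have $c(\pm k)=kr$, and $\det T^{1/2}$ is a constant times $(\det V)^r$. Hence
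\begin{equation}\label{instanton}
D_\tau=\prod_{k=1}^v\ \prod_{n=0}^{\deg_k\tau-kr}\big(1-\kappa^{kr}p^nz^k\big)\prod_{n=1}^{\deg_{-k}\tau}\big(1-\kappa^{kr}p^nz^{-k}\big).
\end{equation}
A pole that first appears in the $k$-th factor has largest order $\lfloor v/k\rfloor$.

\begin{proof}[Proof of Proposition \ref{smirnov}]
If $\lambda_1<r$, then $D_{s_\lambda}=1$ by \eqref{instanton}, and the capped vertex is constant by Theorem \ref{main}(1).

Let $\lambda_1\ge r$ and $\lambda'=(\lambda_2,\lambda_3,\dots)$. The coefficient of $z$ in \eqref{vertex} comes from $d=1_A$ with $|A|=1$. As $p\to\infty$, its leading term is a non-zero constant times
\[
p^{\lambda_1-r}\res\big(x^{\lambda_1-r}\star f_{s_{\lambda'}}\big).
\]
The class here is $1-q$ times the pushforward of $s_{\lambda'}$, twisted by a line bundle, from the smooth Hecke correspondence in $M(v-1,r)\times M(v,r)$. Consider a fixed point of $M(v,r)$ given by a single row of length $v$. The fibre over it is one isolated fixed point. There $s_{\lambda'}$ is the character of a non-zero representation, so the class is non-zero by localisation. Since $\Psi-1$ vanishes at $p=\infty$, the coefficient of $z$ in the capped vertex is non-zero.
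\end{proof}

\textbf{Remark.} Take one vertex without loops, $v=w=2$, $\theta>0$ and $T^{1/2}=\Hom(W,V)-\operatorname{End}V$. Then $X$ is a point. Put $\cL=\det V/\det W$. The denominators for $1$, $\cL$ and $\cL^2$ are
\[
1-p/z,\qquad 1-z,\qquad(1-z)(1-pz)(1-qz).
\]
The coefficient of $z$ in $\Ver^{(1)}$ is $\frac{(1-q)(p+q)}{qp(1-p)}$. By Theorem \ref{main}(1), this coefficient determines the first two capped vertices. The identity $\Ver^{(\cL^i)}(z)=\Ver^{(1)}(p^iz)$ then gives the third:
\[
\CAP^{(1)}=\frac{1-qz/p}{1-z/p},\qquad
\CAP^{(\cL)}=\frac{1-z/q}{1-z},\qquad
\CAP^{(\cL^2)}=\frac{(1-z/q)(1-pz/q)}{(1-pz)(1-qz)}.
\]
Each factor appears at the degree predicted by the theorem. The factor $1-z$ cancels for $\cL^2$, so $D_\tau$ need not be the least denominator of an individual descendent.

\end{document}
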